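\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bs}{Bs}

\begin{document}

\title{On smooth limits of hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\cX$ be a smooth projective family over a disc whose fibres $X_t$, $t\neq 0$, are hypersurfaces of degree $d$ in $\bp^{n+1}$. The special fibre $X_0$ need not be a hypersurface. Mori \cite{Mori} showed that for $d=ek$ it can be a $k$-fold cyclic cover of a hypersurface of degree $e$. In the same paper, from 1975, he raised the following question, which is still open (cf.\ \cite{DLT}).

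\vspace{2mm}

\noindent {\bf Question.} {\em If $d$ is prime and $n\geq 3$, is $X_0$ a hypersurface?}

\vspace{2mm}

The restriction on $n$ is necessary. Horikawa \cite{Ho} found smooth limits of quintic surfaces which are not quintics, Griffin \cite{Gr} gave equations for these and for the analogous curves, and DeVleming and Stapleton \cite{DS} constructed non-planar limits of plane curves of every Markov degree greater than two. For $n\geq 3$ the answer is positive for $d=2,3$, by the classification of Fano manifolds of large index (see \cite{Fu}). Ottem and Schreieder \cite{OS} proved that it is positive for $d=5$, and for $d=7$ when $n=3$.

The whole difficulty lies in base points. Let $V_j$ be the linear system on $X_0$ which is the limit of the systems $|\cO_{X_t}(j)|$. If $V_1$ has no base points, a degree count settles the question (see \ref{easy}; families of this kind are studied in \cite{CL}). In the examples of Horikawa and Griffin, $V_1$ has a base point and maps $X_0$ onto a quadric, and the base point disappears in $V_2$. We show that this behaviour is impossible for $n\geq 3$, for every prime $d$ and every degree of the image. Choose the coordinates $x_0,\ldots,x_{n+1}$ so that they specialize to a basis of $V_1$.

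\vspace{2mm}

\noindent {\bf Theorem 1.} {\em Let $d$ be prime and $n\geq 3$. Suppose that there is a holomorphic family of forms $q_t(x_0,\ldots,x_{n+1})$, with $q_0$ irreducible, such that the limit in $X_0$ of the divisors $X_t\cap\{q_t=0\}$ is disjoint from the base locus of $V_1$. Then $X_0$ is a hypersurface of degree $d$.

In particular, this holds if $V_1$ maps $X_0$ onto a hypersurface of some degree $e$ and $V_e$ has no base points.}

\vspace{2mm}

We make no assumption on the singularities of the image, on the degree of the map, or on the dimensions of the complete linear systems of $X_0$. On the other hand, {\em we do not answer Mori's question in full}. If the base locus of $V_1$ is finite, forms $q_t$ whose limit divisor avoids it always exist, but we cannot ensure that $q_0$ is irreducible (cf.\ \ref{open}).

A natural place to look for a counterexample is a degeneration $\cY$ of the ambient space, and many of these are now known \cite{DLT}. Suppose that the special fibre $Y$ of $\cY$ is reduced and irreducible, and that the embeddings $X_t\subset\bp^{n+1}$ extend to a morphism $\cX\to\cY$. Then $X_0$ is a finite cover, of some degree $\mu$, of a divisor $B\subset Y$. The degree of $B$ with respect to the limit of the hyperplane class is $d/\mu$. It need not be an integer: in Horikawa's example it is $5/2$. Theorem 1 follows from the first part of the next result. (Cones and the index are defined in section 2.)

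\vspace{2mm}

\noindent {\bf Theorem 2.} {\em Let $d$ be prime, $n\geq 3$, and let $\cX\to\cY$ be as above.

(a) If $Y$ is a cone and no nonzero linear form vanishes on $B$, then $X_0$ is a hypersurface.

(b) Suppose that $Y$ is normal, $\deg B>1$, and $X_0$ is not a hypersurface. Then either $d$ is the index of $\cY$, or $\Sing Y$ has a component $\Gamma$ of codimension two such that $d$ divides the numerator of $\deg\Gamma$ and the linear forms vanishing on $\Gamma$ span a space of dimension at most one. In particular, a given $\cY$ can occur in this way for only finitely many primes.}

\vspace{2mm}

The proof is organized as follows.

\vspace{1mm}

(i) Grothendieck's connectedness theorem implies that the affine cone over $B$ is locally irreducible away from the origin. Hence the orders of the $\bc^*$-stabilizers along $B$ divide $\mu$. Moreover $\mu$ divides $d$, unless a divisor of $X_0$ is mapped to the bad locus of $Y$ (section 3).

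(ii) If $Y$ is a cone whose vertex has order $e$ and lies on $B$, the primality of $d$ forces $\mu=e$. The curves lying over the rulings contained in $B$ then have degree one. Their tangent vectors at the base points show that they cannot sweep out a divisor, so $e$ divides $d$ (section 4).

(iii) In section 5 we prove part (b), and apply it to exclude both infinite series of weighted projective degenerations of \cite{DLT}.

\section{Limits and degenerations. Notation and first remarks.}

Let $O=\bc\{t\}$ and let $K$ be its field of fractions. A scheme of finite type over $O$ is also viewed as a complex space over a small disc. We replace $t$ by a root of it whenever this is convenient.

\subsection{The limit linear systems.}\label{setup}
Let $\cX$ be smooth and projective over $O$, with generic fibre $\{F=0\}\subset\bp^{n+1}_K$, where $\deg F=d\geq 2$. The bundle $\cO(1)$ extends to a line bundle $\cL$ on $\cX$. Put
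$$L=\cL|_{X_0},\qquad \cR=\bigoplus_{j\geq 0}H^0(\cX,\cL^j),\qquad V_j=\cR_j/t\cR_j\subset H^0(X_0,L^j).$$
Then $\cR[1/t]=K[x_0,\ldots,x_{n+1}]/(F)$, $\dim V_1=n+2$ and $L^n=d$. If $n\geq 3$, the theorems of Lefschetz and Ehresmann give $b_1(X_0)=0$ and $H^2(X_0,\bz)=\bz\, c_1(L)$. Hence
\begin{equation*}
\Pic(X_0)=\bz\cdot L.\tag{$P$}
\end{equation*}
{\em From now on we assume only that $n\geq 2$ and that $(P)$ holds.} Both theorems will be proved in this generality. Note that $L$ is ample.

The following two observations are standard in this problem, cf.\ \cite{OS}.

\subsection{Lemma.}\label{easy}
{\em (a) Two linearly independent elements of $V_1$ cannot vanish on the same divisor.

(b) If $d$ is prime and $V_1$ has no base points, then $V_1$ embeds $X_0$ as a hypersurface of degree $d$.}

\begin{proof}
By $(P)$ every member of $|L|$ is a prime divisor, which gives (a). In (b), $V_1$ defines a finite morphism onto a hypersurface which is not a hyperplane and whose degree divides $d$. So this degree is $d$ and the morphism is the normalization. The canonical bundle $L^{d-n-2}$ of $X_0$ is the pull-back of the dualizing sheaf of the image. Hence the conductor divisor is zero and the image is normal.
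\end{proof}

\subsection{Degenerations of $\bp^{n+1}$.}\label{degen}
By a {\em degeneration} we mean $\cY=\Proj A$, where $A\subset K[x_0,\ldots,x_{n+1}]$ is a finitely generated graded $O$-algebra such that
$$A_0=O,\qquad A[1/t]=K[x_0,\ldots,x_{n+1}],\qquad \bar A:=A/tA\ \mbox{ is a domain}.$$
By Nagata's criterion $A$ is factorial, hence normal. The special fibre is $Y=\Proj\bar A$, and we call the elements of $\bar A_1$ {\em linear forms}.

If $H\subset\cY$ is the closure of a hyperplane, then $A=\bigoplus_jH^0(\cY,jH)$, since both sides consist of the forms of nonnegative order along $Y$. Conversely, this formula defines such an algebra for any normal flat projective model of $\bp^{n+1}_K$ with reduced and irreducible special fibre.

The grading defines a $\bc^*$-action on $\Spec\bar A$. The {\em order} of a point of $Y$ is the order of the stabilizer of the corresponding orbit. The {\em index} of $\cY$ is the least common multiple of these orders. On the open set $Y^\circ$ of points of order one, $\cO(1)$ is a line bundle. This set contains every smooth point of $Y$, because $\cY$ is regular there and so $H$ is Cartier.

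Degrees of subvarieties of $Y$ are taken with respect to the ample $\bq$-Cartier class $\cO(1)$. Since $\bar A$ has the Hilbert function of a polynomial ring, $\deg Y=1$.

\subsection{Definition.}\label{cone}
We say that $Y$ is a {\em cone} if $\bar A=A'[y]$, where $y$ is a variable of some degree $e$ and the elements of $A'_1$ have no common zero on $Q:=\Proj A'$.

\vspace{2mm}

The vertex of a cone has order $e$. Its complement is the total space of $\cO_Q(e)$, and we call the closures of the fibres {\em rulings}. The line bundle $\cO(e)$ has degree one on each ruling. We do not assume that $Q$ is normal.

\subsection{The limit divisor.}\label{limit}
Suppose that the embedding of the generic fibre extends to a morphism $\psi:\cX\to\cY$. For $m$ sufficiently divisible, $\psi^*\cO(m)$ and $\cL^m$ differ by a multiple of the principal divisor $X_0$. After rescaling the identification of $\cL_K$ with $\cO(1)$ by a power of a root of $t$, restriction of forms gives a graded homomorphism $A\to\cR$. The images of the elements of positive degree have no common zero on $\cX$. Thus $\cR$ is finite over $A$, and $\psi$ is finite.

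Write $F=t^cG$ with $G\in A\setminus tA$. Since $t$ is prime, $A/GA$ has no $t$-torsion. Hence $A/GA\to\cR$ is finite and injective, and it becomes an isomorphism when $t$ is inverted. In particular
$$B:=\psi(X_0)=\{G=0\}\cap Y$$
as sets. Let $\hat B\subset\Spec\bar A$ be the cone over $B$ with the origin removed. Let $\hat X_0$ be the complement of the zero section in $L^{-1}$, a manifold on which $\bc^*$ acts freely. We denote by $\mu$ the degree of the finite equivariant map $\hat\psi:\hat X_0\to\hat B$. If $B$ meets $Y^\circ$, as it does in both parts of Theorem 2, then $\mu$ is also the degree of $X_0\to B$, and $\deg B=d/\mu$.

\section{A local property of the limit divisor.}

We keep the notation of \ref{limit}. In this section $d$ need not be prime.

We use the following case of Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA}. {\em Let $(Z,z)$ be a normal germ of dimension $r$, and let $G\neq 0$ be a function vanishing at $z$. Then any two irreducible components of $(\{G=0\},z)$ can be joined by a chain of components in which consecutive members meet in dimension at least $r-2$.}

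\subsection{Proposition.}\label{unibranch}
{\em The space $\hat B$ is locally irreducible.}

\begin{proof}
Fix $z\in\hat B$. The space $Z=\Spec A$ is normal of dimension $n+3$. Let $\hat\cX$ be the complement of the zero section in $\cL^{-1}$, and let $c_1,\ldots,c_s\in\hat X_0$ be the points over $z$. Denote by $M_i$ and $N_i$ the images in $(Z,z)$ of the germs $(\hat\cX,c_i)$ and $(\hat X_0,c_i)$. They are finite images of smooth germs, so they are irreducible, of dimensions $n+2$ and $n+1$ respectively. Moreover
$$(\{G=0\},z)=\bigcup_iM_i,\qquad N_i=M_i\cap\{t=0\},\qquad (\hat B,z)=\bigcup_iN_i.$$
The map $\hat\cX\to Z$ is injective over $t\neq 0$. Therefore $M_i\cap M_j=N_i\cap N_j$ for $i\neq j$, and if this germ has dimension $n+1$ then $N_i=N_j$. By the connectedness theorem all the $N_i$ coincide.
\end{proof}

\subsection{Corollary.}\label{orders}
{\em (a) Every fibre of $X_0\to B$ has at most $\mu$ points.

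(b) The order of every point of $B$ divides $\mu$.}

\begin{proof}
Let $z\in\hat B$. By \ref{unibranch} there is only one point over $z$ in the normalization of $\hat B$. So the local degrees of $\hat\psi$ at the points of $\hat\psi^{-1}(z)$ are positive integers with sum $\mu$. The stabilizer of $z$ permutes these points freely and preserves the local degrees, which proves (b). The set of its orbits is the corresponding fibre of $X_0\to B$, which proves (a).
\end{proof}

Next we find a divisibility in the opposite direction. Assume that the generic point of $B$ is a smooth point of $Y$. Then the preimage of $B$ in the normalization $Y^\nu$ is a prime divisor $B'$, birational to $B$. Indeed, this preimage is the zero set of $G$, so each of its components has dimension $n$ and dominates $B$. Since $X_0$ is normal, $\psi$ lifts to $\psi':X_0\to B'$. Let $T\subset Y^\nu$ be the set of smooth points lying over $Y^\circ$.

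\subsection{Proposition.}\label{divides}
{\em In this situation:

(a) $G$ vanishes on $Y$ to order exactly $\mu$ along $B$.

(b) If no prime divisor of $X_0$ is mapped into $Y^\nu\setminus T$, then $\mu$ divides $d$.}

\begin{proof}
If $G$ vanishes to order $\mu'$, then $\mu'\deg B=d\cdot\deg Y=d$, so $\mu'=\mu$. On the smooth variety $T$ we therefore have $\cO(d)\cong\cO_T(B')^{\mu}$. Hence $L^d$ is a $\mu$-th power on $U=\psi'^{-1}(T)$. Under the hypothesis of (b), $X_0\setminus U$ has codimension at least two, so $\Pic(U)=\bz\cdot L$ by $(P)$.
\end{proof}

\section{The case when $Y$ is a cone.}

\subsection{The proof of Theorem 2(a).}\label{proofa}
We use the notation of \ref{cone}. By hypothesis $\bar A_1\to V_1$ is injective. Both spaces have dimension $n+2$, so we identify them and fix a basis $x=(x_0,\ldots,x_{n+1})$. By \ref{easy}(b) it is enough to show that $V_1$ has no base points.

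Assume that it has some. Then $e\geq 2$, the vertex $v$ lies on $B$, and the base locus is the finite set $\psi^{-1}(v)$. The morphism $x:Y\setminus\{v\}\to\bp^{n+1}$ is the projection to $Q$ followed by a finite morphism.

\vspace{2mm}

Step 1. {\em One has $\mu=e$.}

By \ref{orders}(b), $e$ divides $\mu$. The Cartier divisor $Q_\infty=\{y=0\}\subset Y$ does not pass through $v$, so it does not contain $B$. Thus $\Delta=\psi^*Q_\infty$ is a member of $|L^e|$ which avoids the base locus. By the projection formula,
$$x_*\Delta=\mu\,\Theta,\qquad\mbox{where }\ \Theta=x_*(Q_\infty\cdot B)$$
is an effective integral cycle of dimension $n-1$ in $\bp^{n+1}$. Its degree is $ed/\mu$. This integer divides the prime $d$, because $e$ divides $\mu$. If it were $1$, then $\Theta$ would be a linear space of codimension two. Two independent linear forms would then vanish on the support of $\Delta$, contrary to \ref{easy}(a). Hence $ed/\mu=d$.

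\vspace{2mm}

Step 2. {\em The rulings contained in $B$ are mapped by $x$ into a finite union of linear spaces of codimension at least two.}

At a base point $u$, a local trivialization of $L$ turns $x$ into a map germ $(X_0,u)\to(\bc^{n+2},0)$. Let $\Lambda_u\subset\bp^{n+1}$ be the projectivized image of its differential at $u$. Since $X_0$ is smooth of dimension $n$, we have $\dim\Lambda_u\leq n-1$.

Let $\ell\subset B$ be a ruling, and let $w\in\bc^{n+2}$ represent the point $x(\ell)$. Choose an irreducible curve $C\subset X_0$ mapping onto $\ell$. By \ref{orders}(a) and Step 1,
$$e\,(L\cdot C)=\deg(C\to\ell)\leq\mu=e.$$
So $L\cdot C=1$. On the normalization of $C$ we can write $x=s\,w$, where $s$ is a nonzero section of the pull-back of $L$. It has exactly one zero, which is simple and lies over a base point $u$. Differentiating at this zero and using the chain rule, we get $[w]\in\Lambda_u$.

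\vspace{2mm}

Step 3. {\em If $D$ is $X_0$ or a prime divisor of $X_0$, then $\psi(D)$ is not a union of rulings.}

Otherwise, by Step 2, the irreducible set $x(D\setminus\psi^{-1}(v))$ lies in a single $\Lambda_u$. Then two independent elements of $V_1$ vanish on $D$, contrary to \ref{easy}(a).

\vspace{2mm}

Step 4. {\em The contradiction.}

Recall that $\psi$ is finite. If $B$ did not dominate $Q$, then for dimension reasons it would be the cone over a divisor of $Q$, which Step 3 forbids. So $B$ dominates $Q$, and its generic point is a smooth point of $Y$.

The set $T$ of \ref{divides} is the total space of $\cO(e)$ over the smooth locus of the normalization of $Q$. Its complement lies over the cone over a subset of $Q$ of dimension at most $n-2$ (over the vertex alone, if this subset is empty). If a prime divisor $D$ were mapped there, then $\psi(D)$, which has dimension $n-1$, would be a union of rulings. Hence \ref{divides}(b) applies, and $e=\mu$ divides $d$.

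On the other hand, consider a general ruling, on which $x_i\neq 0$ say. There $G/x_i^d$ is a nonzero polynomial of degree at most $d/e$ in the affine coordinate $y/x_i^e$. Since $B$ dominates $Q$, this polynomial has a root, whose multiplicity is at least $\mu=e$ by \ref{divides}(a). Therefore $2\leq e\leq d/e$. So $e$ is a proper nontrivial divisor of the prime $d$, which is absurd. \qed

\subsection{The proof of Theorem 1.}\label{proof1}
Now $x_0,\ldots,x_{n+1}$ is a basis of $\cR_1$, and the family $q_t$ is a form $q\in O[x]$ of some degree $e$. By \ref{easy}(b) we may suppose that $V_1$ has base points.

In $\cR$ write $q=t^ay$ with $y\notin t\cR$. The limit of the divisors $X_t\cap\{q_t=0\}$ is the zero divisor of $y$ on $X_0$. By hypothesis $x_0,\ldots,x_{n+1},y$ have no common zero. In particular $a\geq 1$, since $q$ vanishes at the base points. As in Mori's construction \cite{Mori}, put
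$$A=O[x_0,\ldots,x_{n+1},y]/(q-t^ay),\qquad\deg y=e.$$
This ring has no $t$-torsion because $q_0\neq 0$, and $A[1/t]=K[x]$. The quotient $\bar A=(\bc[x]/(q_0))[y]$ is a domain because $q_0$ is irreducible. So $\cY=\Proj A$ is a degeneration whose special fibre is a cone, and the sections $x_i,y$ define a morphism $\cX\to\cY$. The $x_i$ are independent on $X_0$, so Theorem 2(a) applies.

For the last assertion, suppose that the image of $X_0$ is a hypersurface of degree $e$. The forms of degree $e$ in $x$ span a subspace of $V_e$ of dimension $\dim\bc[x]_e-1$, hence of codimension at most one. If $V_e$ has no base points, it therefore contains an element which vanishes nowhere on the base locus of $V_1$. Lift this element to $y\in\cR_e$, and write $y=q/t^a$ with $q\in O[x]_e$ and $q_0\neq 0$. Again $a\geq 1$, so $q_0$ vanishes on the image of $X_0$. Thus $q_0$ is the equation of the image, and it is irreducible. \qed

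\subsection{Remark.}
Condition $(P)$ cannot be dropped. Horikawa's surfaces of type IIb \cite{Ho,Gr} are smooth limits of quintics, with $L$ the canonical bundle. For them $V_1$ has one base point, its image is a quadric cone, and $V_2$ has no base points. Mori's cyclic covers show that the primality of $d$ cannot be dropped either.

\section{The case when $Y$ is normal.}

\subsection{The proof of Theorem 2(b).}
Here $T$ is the smooth locus of $Y$. Since $\deg B>1$, we have $\mu<d$. For the same reason no nonzero linear form vanishes on $B$, so $\bar A_1=V_1$.

Suppose first that a prime divisor $D\subset X_0$ is mapped into $\Sing Y$. Then $\Gamma=\psi(D)$ has dimension $n-1$, so it is a component of $\Sing Y$ of codimension two. By $(P)$, $D\in|L^\tau|$ for some $\tau\geq 1$. By \ref{orders}(a), the degree $r$ of $D\to\Gamma$ satisfies $r\leq\mu<d$. Hence $d$ divides the numerator of
$$\deg\Gamma=\frac{L^{n-1}\cdot D}{r}=\frac{\tau d}{r}.$$
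The statement about the linear forms vanishing on $\Gamma$ is \ref{easy}(a).

Suppose now that there is no such divisor. Then $\mu$ divides $d$ by \ref{divides}(b), so $\mu=1$. By \ref{orders}(b) all the points of $B$ have order one. At the other points of $Y$ the form $G$ does not vanish, so their orders divide $d$. Thus the index is $1$ or $d$.

It remains to exclude index $1$. In that case $\cO(1)$ is an ample line bundle of degree one on $Y$, with at least $n+2$ sections. Fujita's theorem \cite[(4.2)]{Fu} states that, for an ample line bundle $M$ on a projective variety $Y$,
$$\dim\Bs|M|<\dim Y+M^{\dim Y}-h^0(M),\qquad\mbox{where }\dim\emptyset=-1.$$
So $H^0(Y,\cO(1))=\bar A_1$, and this system has no base points. By \ref{easy}(b), $X_0$ is a hypersurface, contrary to the hypothesis. \qed

\subsection{Example.}\label{example}
DeVleming, Li and Torres \cite{DLT} showed that $\bp^{n+1}$ degenerates to the well-formed weighted projective spaces
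\begin{align*}
&\bp(a^2,b^2,c^2,\underbrace{abc,\ldots,abc}_{n-1}), && a^2+b^2+c^2=3abc,\\
&\bp(a^2,b^2,2c^2,4abc,\underbrace{2abc,\ldots,2abc}_{n-2}), && a^2+b^2+2c^2=4abc.
\end{align*}
We claim that {\em no counterexample to Mori's question maps to a degeneration with one of these special fibres with $\deg B>1$.}

The linear forms have weighted degree $w=abc$ in the first series and $w=2abc$ in the second. A prime dividing one of the first three weights divides all the later ones, so by well-formedness the first three are pairwise coprime. Hence a component $\Gamma$ of $\Sing Y$ of codimension two is given by the vanishing of two of the first three coordinates. The monomials of degree $w$ in the remaining coordinates are the later coordinates of weight $w$, together with at most one power of the surviving early coordinate. There are at most $n$ of them. Since $\dim\bar A_1=n+2$, two independent linear forms vanish on $\Gamma$. This rules out the second alternative of Theorem 2(b).

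In the first series the local indices of $\cO(1)$ at the first three coordinate points are $a$, $b$ and $c$, so the index is a multiple of $abc$. If $abc=1$ then $Y=\bp^{n+1}$ and the index is $1$, and the only prime value of $abc$ is $2$. In the second series the index is even, because of the coordinate point of weight $4abc$. So the first alternative forces $d=2$, where the answer to the question is positive.

\subsection{Remark.}\label{open}
We indicate where the argument stops. The irreducibility of $q_0$, or of $Y$, is what makes the image of $\cX$ the zero set of a single function. Without it the connectedness theorem no longer gives \ref{unibranch}. Also, Theorem 2(b) does not exclude a degeneration of index exactly $d$, other than a cone, in which $B$ avoids the points of order $d$. For $n=2$ and without $(P)$ non-hypersurface limits do exist, and for $n\geq 3$ we do not know whether this last possibility can produce one.

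\end{document}
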